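\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathsf L}
\newcommand{\q}{\mathsf q}
\newcommand{\Hh}{\widehat H}
\DeclareMathOperator{\supp}{supp}

\title[Unions of sets of lengths in Mori monoids]{A short proof of Zhong's theorem on unions of sets of lengths in Mori monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhong proved that a large class of Mori monoids have rational or infinite elasticity and satisfy the Structure Theorem for Unions. We give a short, self-contained proof. The unions of sets of lengths are the vertical slices of a single submonoid of $\N_0^2$, and this submonoid contains all points of its lattice in a translate of its cone. The proof also shows that, in the case of finite elasticity, Zhong's hypothesis on the class group is unnecessary.
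\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Notation}
Monoids are commutative and cancellative. Throughout, $H$ is a monoid that is not a group, and $\q(H)$ is its quotient group. For $a\in H$, let $\LL(a)$ be the set of lengths of the factorizations of $a$ into atoms, with $\LL(a)=\{0\}$ for units. For $j\in\N=\{1,2,\dots\}$ put
\[
\U_j=\bigcup_{a\,:\,j\in\LL(a)}\LL(a),\qquad \rho_j=\sup\U_j,\qquad \rho=\sup_{j\in\N}\rho_j/j .
\]
The number $\rho$ is the \emph{elasticity} of $H$. The \emph{Structure Theorem for Unions} holds for $H$ if there are $d\in\N$ and $M\in\N_0$ such that, for all large $j$, the set $\U_j$ is an almost arithmetical progression with difference $d$ and bound $M$. This means that $\U_j$ lies in one residue class modulo $d$ and contains a nonempty arithmetical progression $A$ of difference $d$ with $\U_j\subset[\min A-M,\ \sup A+M]$.

A \emph{$v$-ideal} is a set $I\subset H$ that equals $(H:(H:I))$. The latter is the intersection of all sets $zH\supset I$ with $z\in\q(H)$, so the $v$-ideals are the subsets of $H$ that are intersections of sets $zH$. The monoid $H$ is \emph{Mori} (or \emph{$v$-noetherian}) if ascending chains of $v$-ideals stabilize.

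Let $H$ be Mori, let $\Hh$ be its complete integral closure, and suppose that the conductor $(H:\Hh)=\{f\in H: f\Hh\subset H\}$ is nonempty. As in \cite{Zh}, we take
\[
H\subset\Hh\subset F=\Hh^\times\times\mathcal F(P),
\]
where $\mathcal F(P)$ is the free abelian monoid on a set $P$ of primes and $\Hh_{\rm red}\hookrightarrow\mathcal F(P)$ is a divisor theory. The only property of a divisor theory that we use is
\begin{equation}\label{sat}
\Hh=F\cap\q(H).
\end{equation}
The class group is $\mathcal C(\Hh)=\q(F)/\q(H)$. For $x\in F$, let $\supp x\subset P$ be the set of prime factors of $x$, and let $|x|$ be their number, counted with multiplicity.

The supports of the nonunits of $H$ are called \emph{essential} sets, and $H$ is \emph{simple} in $F$ if every minimal essential set is a singleton. Put
\[
E=\{p\in P: p^m\in H\Hh^\times\text{ for some }m\in\N\}=\{p\in P:\{p\}\text{ is essential}\}.
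\]
Two primes $p,p'$ are \emph{equivalent} if $pz\in H\Leftrightarrow p'z\in H$ for all $z\in F$. The set of equivalence classes of the primes in $E$ is denoted by $\mathcal C_E(H,F)$.

\begin{theorem}
Let $H$ be a Mori monoid with nonempty conductor, and let $F$ and $E$ be as above.
\begin{enumerate}
\item[(I)] If $H$ is not simple in $F$ and $\mathcal C(\Hh)$ is a torsion group, then $\rho_j=\infty$ for all large $j$.
\item[(II)] If $H$ is simple in $F$ and $\mathcal C_E(H,F)$ is finite, then $\rho$ is rational.
\end{enumerate}
In both cases the Structure Theorem for Unions holds. More precisely, there are $c\in\N_0$ and $d\in\N$ such that, for all $j>c$ and with $1/\infty=0$,
\begin{equation}\label{slice}
(j+d\Z)\cap\Bigl[c+\frac{j-c}{\rho},\ c+(j-c)\rho\Bigr]\ \subset\ \U_j\ \subset\ (j+d\Z)\cap\Bigl[\frac j\rho,\ j\rho\Bigr].
\end{equation}
\end{theorem}

This contains Zhong's theorem \cite[Theorem 1.1]{Zh}, which assumes in both parts that $\mathcal C(\Hh)$ is torsion.

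\subsection*{Previous work}
Gao and Geroldinger \cite{GG} proved the Structure Theorem for Unions for monoids with a finite set of distances, under a growth condition on $\rho_j$. Fan, Geroldinger, Kainrath and Tringali \cite{FGKT} put the problem in an additive setting and found a Krull monoid for which the conclusion fails. Tringali \cite{Tr} gave criteria that do not need a finite set of distances. They cover all monoids whose elasticity is \emph{accepted}, that is, attained as a ratio of two lengths of one element. In the situation of (II) the elasticity need not be accepted.

The only earlier proof of Zhong's theorem known to me is the original one. Besides constructing elements with very different lengths, it uses:
\begin{enumerate}
\item[(a)] three separate estimates, for the gaps of $\U_j$, for $\rho_{j+1}-\rho_j$, and for $\min\U_j-\min\U_{j+1}$;
\item[(b)] two structure theorems of Tringali \cite[Theorems 1.1 and 2.20]{Tr}, one for each case;
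\item[(c)] results of Geroldinger and Hassler \cite{GH1,GH2}, to bound the valuations of atoms;
\item[(d)] a transfer homomorphism to an auxiliary monoid, with a proposition showing that this monoid inherits the hypotheses \cite[Proposition 3.1]{Zh}.
\end{enumerate}

\subsection*{What is new}
The proof below uses none of (a)--(d). The main idea is to study all the $\U_j$ at once, as slices of one submonoid of the plane. Lemma~\ref{plane} then replaces both (a) and (b), and it treats finite and infinite elasticity alike. One ascending chain of $v$-ideals (Lemma~\ref{chain}) and a direct exchange of primes replace (c) and (d). The only outside fact in the proof is that a linear function on a nonempty rational polytope attains its maximum at a rational point, namely at a vertex. The removal of the torsion hypothesis from (II) is also new; Section~\ref{examples} shows that it enlarges the class of monoids covered.

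Several ideas are borrowed. The identities \eqref{id1} and \eqref{id2} are streamlined forms of Zhong's elements $W_n$, and the idea of optimizing over relations between the $E$-parts of atoms is also from \cite{Zh}. Rationality of the elasticity in finitely generated situations goes back to \cite{AACS}. The proof of Lemma~\ref{plane} adapts the classical argument that a finitely generated semigroup of lattice points fills a translate of its cone (see Khovanskii \cite[\S3]{Kh}). Our semigroup need not be finitely generated, and it may miss the boundary rays of its cone. What matters is that it stays within a bounded distance of them.

\section{The monoid of pairs of lengths}

In this section we assume only that every nonunit of $H$ is a product of atoms. Put
\[
R=\bigcup_{a\in H}\LL(a)\times\LL(a)\ \subset\ \N_0^2 .
\]
Since $\LL(a)+\LL(b)\subset\LL(ab)$, the set $R$ is an additive monoid. It contains $(1,1)$, it is symmetric about the diagonal, and $\U_j=\{i:(j,i)\in R\}$. Its only point on a coordinate axis is $(0,0)$.

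\begin{lemma}\label{plane}
Let $k,B\in\N_0$ and $\ell\in\N$. Suppose that $\rho\le\ell/k$, where $\ell/0=\infty$, and that
\begin{equation}\label{near}
R\ \text{ meets the square }\ n(k,\ell)+[0,B]^2\quad\text{for every }n\in\N_0 .
\end{equation}
Then $\rho=\ell/k$, the inclusions \eqref{slice} hold for some $c\in\N_0$, some $d\in\N$ and all $j>c$, and $H$ satisfies the Structure Theorem for Unions.
\end{lemma}

\begin{proof}
By \eqref{near}, $\rho\ge n\ell/(nk+B)$ for all $n\in\N$, so $\rho=\ell/k$. If $\rho=1$, then $\U_j=\{j\}$ for all $j$, and we take $c=0$ and $d=1$. So let $\rho>1$. The group $G=R-R$ contains $(1,1)$ and a point off the diagonal. Hence $G=\{(j,i)\in\Z^2: i\equiv j \bmod d\}$ for some $d\in\N$. Let $C$ be the real convex cone spanned by $(k,\ell)$ and $(\ell,k)$. Its vertical slice at $j>0$ is the interval from $j/\rho$ to $j\rho$, so $R\subset C$.

Every point of $C$ is within a bounded distance of some $m(k,\ell)+n(\ell,k)$ with $m,n\in\N_0$. By \eqref{near}, symmetry and additivity, that point is in turn within a bounded distance of a point of $R$. Therefore
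\[
C\cap G\subset R+D
\]
for a bounded, hence finite, set $D\subset G$. Write the elements of $D$ as $g_\nu-h_\nu$ with $g_\nu,h_\nu\in R$. The sum of all the $h_\nu$ and their mirror images is a diagonal point $(c,c)$, and $(c,c)+D\subset R$. Thus
\[
(c,c)+(C\cap G)\ \subset\ R\ \subset\ C\cap G .
\]
Taking vertical slices at $j>c$ gives \eqref{slice}.

The left side of \eqref{slice} is an arithmetical progression of difference $d$ containing $j$. The lower endpoints of the two intervals in \eqref{slice} differ by at most $c$. The upper endpoints differ by $c(\rho-1)$ if $\rho<\infty$, and are both infinite otherwise. So the Structure Theorem holds, with $M=d+c\lceil\rho\rceil$ or $M=d+c$ respectively.
\end{proof}

\section{Proof of the theorem}

Let $H$ be as in the theorem, and fix $f\in H$ with $f\Hh\subset H$.

\begin{lemma}\label{chain}
For every $b\in H$ there is $N\in\N$ such that $H\cap b^NF\subset bH$.
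\end{lemma}

\begin{proof}
The $v$-ideals $I_n=H\cap fb^{-n}H$ form an ascending chain, so $I_N=I_{N-1}$ for some $N\in\N$. If $a\in H\cap b^NF$, then $ab^{-N}\in\Hh$ by \eqref{sat}. Hence $fab^{-N}\in I_N=I_{N-1}\subset fb^{1-N}H$, which gives $a\in bH$.
\end{proof}

If $b\in H\cap F^\times$, the lemma gives $1\in bH$. So every nonunit $a$ of $H$ has $|a|\ge1$, and by induction on $|a|$ it is a product of atoms. Call $x\in F$ \emph{thin} if $\supp x$ contains no essential set. Powers of thin elements are thin.

\begin{lemma}\label{thin}
If $x\in\Hh$ is thin, then $fx\in H$ and $\LL(fx)\subset[0,|f|]$. In particular, $\LL(f)\subset[0,|f|]$.
\end{lemma}

\begin{proof}
Every atom of $H$ has a prime factor outside $\supp x$, and $fx$ has at most $|f|$ such prime factors, counted with multiplicity.
\end{proof}

\begin{proof}[Proof of \textup{(I)}]
Choose $a\in H$ whose support is a minimal essential set with at least two elements. Splitting off the full power of one prime, write $a=xy$, where the supports of $x,y\in F$ are proper subsets of $\supp a$. Then $x$ and $y$ are thin. Since the class group is torsion, \eqref{sat} lets us replace $a,x,y$ by their $m$th powers, for a suitable $m\in\N$, and assume that $x,y\in\Hh$. Fix $\ell\in\LL(a)$. By Lemma~\ref{thin}, the identity
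\begin{equation}\label{id1}
(fx^n)(fy^n)=a^nf^2
\end{equation}
shows that $R$ meets $n(0,\ell)+[0,2|f|]^2$ for every $n\in\N_0$. So Lemma~\ref{plane} applies with $k=0$. It gives the Structure Theorem and \eqref{slice} with $\rho=\infty$. In particular, $\rho_j=\infty$ for $j>c$.
\end{proof}

\begin{proof}[Proof of \textup{(II)}]
Partition $E$ into its equivalence classes $E_1,\dots,E_t$. Let $\phi_i(x)$ be the number of prime factors of $x\in F$ that lie in $E_i$, counted with multiplicity. This defines a homomorphism $\phi=(\phi_1,\dots,\phi_t)\colon F\to\N_0^t$. Put
\[
S=\{\phi(u): u\text{ is an atom of }H\}.
\]
Since $H$ is simple, every essential set meets $E$, so $0\notin S$. By the definition of equivalence, replacing one prime factor of an element of $H$ by an equivalent prime gives another element of $H$. We call this an \emph{exchange}.

\smallskip
\emph{Step 1: $S$ is finite.}
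Fix $i$. Choose $p\in E_i$ and $b=\varepsilon p^m\in H$ with $\varepsilon\in F^\times$ and $m\in\N$, and take $N$ from Lemma~\ref{chain}. We show that no $u\in H$ with $\phi_i(u)>mN$ is an atom. Write $u=p_1\cdots p_{mN}\,z$ with $p_1,\dots,p_{mN}\in E_i$ and $z\in F\setminus F^\times$. Exchanges give $p^{mN}z\in H\cap b^NF\subset bH$, so $\varepsilon^{-1}p^{mN-m}z\in H$. Exchanges in this element and in $b$ show that
\[
u=(\varepsilon p_1\cdots p_m)\,(\varepsilon^{-1}p_{m+1}\cdots p_{mN}\,z)
\]
is a product of two nonunits of $H$. Thus every coordinate is bounded on $S$.

\smallskip
\emph{Step 2: an upper bound for $\rho$.}
Consider the families $(\alpha_s,\beta_s)_{s\in S}$ of nonnegative reals with
\[
\sum_s\alpha_s=1,\qquad \sum_s\alpha_s\,s=\sum_s\beta_s\,s .
\]
They form a nonempty rational polyhedron, which is bounded because $S\subset\N_0^t\setminus\{0\}$. So $\sum_s\beta_s$ attains its maximum $r$ at a rational point. If a product of $j$ atoms equals a product of $j'$ atoms, then applying $\phi$ and dividing by $j$ gives a point of the polyhedron with $\sum_s\beta_s=j'/j$. Hence $\rho\le r$. Clearing denominators at a rational maximum point gives atoms $u_1,\dots,u_k,w_1,\dots,w_\ell$ with
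\[
\phi(u_1\cdots u_k)=\phi(w_1\cdots w_\ell),\qquad \ell/k=r .
\]

\smallskip
\emph{Step 3: lifting this relation to $H$.}
Put $a=u_1\cdots u_k$. Exchanges turn $w_1,\dots,w_\ell$ into $\ell$ nonunits of $H$ whose product $a'$ has the same prime factors from $E$ as $a$, with the same multiplicities. So there is $\ell'\in\LL(a')$ with $\ell'\ge\ell$, and
\[
a=ex,\qquad a'=ey,
\]
where $e\in\mathcal F(E)$ and $x,y\in F$ have no prime factor in $E$. In particular, $x$ and $y$ are thin. By the definition of $E$, we have $e^m\in\Hh$ for some $m\in\N$. Then $x^m=a^m/e^m$ and $y^m=(a')^m/e^m$ lie in $\Hh$ by \eqref{sat}. By Lemma~\ref{thin}, the identity
\begin{equation}\label{id2}
a^{mn}\,(fy^{mn})=(a')^{mn}\,(fx^{mn})
\end{equation}
shows that $R$ meets $n(mk,m\ell')+[0,|f|]^2$ for every $n\in\N_0$. Since $\rho\le r\le\ell'/k$, Lemma~\ref{plane} applies to the pair $(mk,m\ell')$. It gives $\rho=\ell'/k=r\in\mathbb Q$, together with \eqref{slice} and the Structure Theorem.
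\end{proof}

\section{The torsion hypothesis}\label{examples}

The two examples in this section are not needed for the proof. Let
\[
K=\{q_1^{n_1}q_2^{n_2}q_3^{n_3}q_4^{n_4}: n_1+n_2=n_3+n_4\}\subset\mathcal F(\{q_1,q_2,q_3,q_4\}).
\]
This inclusion is a divisor theory with class group $\Z$, so $K$ is Krull, and hence Mori. Its atoms are the $q_iq_j$ with $i\le2<j$. Thus $K$ is not simple, yet it has elasticity $1$. The torsion hypothesis therefore cannot be dropped from (I).

Now take a new prime $p$ and put
\[
H=\{1,p\}\cup\bigcup_{n\ge2}p^nK .
\]
Then $\Hh=\bigcup_{n\ge0}p^nK$ has class group $\Z$, and $p^2\Hh\subset H$. Moreover, $H$ is simple and $E=\{p\}$.

To see that $H$ is Mori, let $I$ be a $v$-ideal, and consider its layers $I(n)=\{z\in K:p^nz\in I\}$. The ideal $I$ is an intersection of sets $p^mgH$ with $m\in\Z$ and $g\in\q(K)$. So each layer has at most one element or is a $v$-ideal of $K$. If $I(n_0)\ne\emptyset$, then all these $m$ are at most $n_0$, and $I(n)$ is constant for $n\ge n_0+2$. An ascending chain of nonempty $v$-ideals of $H$ is therefore determined by finitely many chains of layers, and each of these stabilizes.

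So (II) applies to $H$, although its class group is not torsion. The atoms of $H$ are $p$ and the $p^2z$ with $z\in K\setminus\{1\}$. Hence $S=\{1,2\}$ and $\rho=r=2$. This elasticity is not accepted, because no product of atoms $p^2z$ is a power of $p$.

\end{document}
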